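\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\dz}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\spg}{\mathbf{Sp}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bft}{\mathbf{t}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[A short reduction of $\spg(3,\bbR)$ Monge geometries]
{A short reduction of $\spg(3,\bbR)$ Monge geometries in dimension 8}
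\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Nurowski described the $\spg(3,\bbR)$ Monge systems whose main
invariant, a binary quintic, is a nonzero fifth power by a principal
connection with torsion on an 11-dimensional bundle. We give a proof of this
theorem that can be checked by hand. The defining coframe is already a normal
Cartan connection, and the reduction amounts to conjugating it by one
unipotent $4\times4$ matrix. The homogeneous models, with 11, 10 and 9
symmetries, follow from two identities. We also prove the normal form from
which the reduction starts: it holds for the Hessian systems
$\dot z_{ij}=\partial^2f/\partial\dot x_i\partial\dot x_j$, and it can fail
for other right hand sides.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The equation $\dot z=\tfrac12\ddot x^2$ of Hilbert and Cartan is the first
example of an underdetermined ODE whose symmetry algebra is simple. Anderson,
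Nie and Nurowski \cite{ANN} placed it in a family of such systems. One of them
is
$$\dot z_{11}=\dot x_1^2,\qquad \dot z_{12}=\dot x_1\dot x_2,\qquad
\dot z_{22}=\dot x_2^2,$$
with symmetry algebra $\spa(3,\bbR)$. Its deformations
\begin{equation}\label{monge}
\dot z_{ij}=f_{ij}(\dot x_1,\dot x_2),\qquad 1\le i\le j\le2,
\end{equation}
are called \emph{Monge systems}. We say that such a system is \emph{Hessian}
if $f_{ij}=\partial^2f/\partial\dot x_i\partial\dot x_j$ for a function $f$.
A Monge system defines a rank 3 distribution $\cD$ on an 8-dimensional
manifold $M$, and two systems are \emph{equivalent} if their distributions
are. Everything in this paper is smooth and local.

The main invariant of (\ref{monge}) is a binary quintic $T$. Anderson and
Nurowski \cite{AN} treat the case in which $T$ is nonzero and has a fivefold
root. Their fundamental theorem \cite[Theorem 4.4 and Corollary 4.5]{AN}
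represents $\cD$ by a coframe with a single structure function $u$. It then
reduces the 21-dimensional Cartan bundle to an 11-dimensional principal
bundle, with a connection whose curvature yields all local invariants. The
proof solves 21 structure equations for 13 unknown 1-forms and 23 group
parameters, through a dozen rounds of normalization.

Our aim is to prove this theorem without that elimination. We put the given
coframe into the negative part of $\spa(3,\bbR)$ and set the 13 unknown forms
equal to \emph{zero}. The resulting Cartan connection is already normal
(Proposition \ref{normal}), so it is the canonical one. Its curvature takes
values in a line of rank one matrices, and this confines the reduction to a
$4\times4$ block. One matrix product then gives the bundle, the connection and
the four basic invariants (Theorem \ref{main}). Corollary \ref{gauge} recovers
the formulas of \cite{AN} exactly. Theorem \ref{homog} derives the homogeneous
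models, including those for which \cite{AN} leaves open a realization by ODEs.

Two points of the statement in \cite{AN} need care. First, the passage to a
coframe with one structure function is made there without an argument. We
prove it for Hessian systems, the class announced in \cite{AN} (Proposition
\ref{hess}), and show that it is false for general $f_{ij}$ (Example
\ref{counter}). A reader who starts from that coframe, as the proof in
\cite{AN} does, can omit Section \ref{sec3}. Second, the condition on the
curvature alone defines a bundle of dimension 14. The proof in \cite{AN}
reaches dimension 11 by three more normalizations, which we express as the
vanishing of one 1-form.

We use two general results: Tanaka's theorem, whose existence part is also
invoked in \cite{AN}, and Cartan's theorem on coframes. No result of \cite{AN}
is assumed. The device of prescribing a lowest weight vector as the curvature,
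so that normality is automatic, comes from the homogeneous models of Kruglikov
and The \cite{KT,The}; here its coefficient is a function. The other closely
related work is by Gutt \cite{Gutt}. He uses computer-assisted deformation
theory to classify the homogeneous geometries with vanishing scalar invariant
and isotropy of dimension at least two. That method concerns homogeneous
structures only.

\section{Flat model and the Cartan connection}

We write a 1-form with values in $\g=\spa(3,\bbR)$ as in \cite{AN}:
\begin{equation}\label{omega}
\om=\sum_{i=1}^8\theta^iX_i+\sum_{A=1}^{13}\Om_AY_A=
\begin{pmatrix}
\Om_1&\Om_2&\Om_6&\Om_{11}&\Om_{12}&\Om_9\\
\Om_3&\Om_4&\Om_7&\Om_{12}&\Om_{13}&\Om_{10}\\
\theta^7&\theta^6&\Om_5&\Om_9&\Om_{10}&\Om_8\\
\theta^2&\theta^1&\theta^5&-\Om_1&-\Om_3&-\theta^7\\
\theta^1&\theta^3&\theta^4&-\Om_2&-\Om_4&-\theta^6\\
\theta^5&\theta^4&\theta^8&-\Om_6&-\Om_7&-\Om_5
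\end{pmatrix}.
\end{equation}
This formula defines the basis $X_i,Y_A$. The Monge gradation is
$\g=\g_{-3}\oplus\dots\oplus\g_3$, where
\begin{gather*}
\g_{-3}=\Span(X_1,X_2,X_3),\qquad \g_{-2}=\Span(X_4,X_5),\\
\g_{-1}=\Span(X_6,X_7,X_8),\qquad \g_0=\Span(Y_1,\dots,Y_5),
\end{gather*}
and $\g_j$ is the transpose of $\g_{-j}$. Let $\m$ and $\mathfrak p_+$ be the
negative and the positive part. The trace form identifies $\m^*$ with
$\mathfrak p_+$.

Let $\bfe_1,\dots,\bfe_6$ be the standard basis of $\bbR^6$. Let $G$ be the
group of matrices preserving the symplectic form up to sign, modulo $\pm1$,
and let $P\subset G$ be the stabilizer of the flag
$\Span(\bfe_1,\bfe_2)\subset\Span(\bfe_1,\bfe_2,\bfe_3)$. The subgroup
$L\subset P$ preserving the gradation acts faithfully as
$\mathbf{GL}(2,\bbR)\times\bbR^*$ on $\Span(X_6,X_7)\oplus\bbR X_8$. These
summands are the only abelian plane in $\g_{-1}$ and the centralizer of
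$\g_{-2}$ in $\g_{-1}$. Hence $L$ is the full group of graded automorphisms
of $\m$.

The curvature $\kappa=\der\om+\om\dz\om$ of a Cartan connection of type
$(G,P)$ can be viewed as a function with values in
$\Lambda^2\mathfrak p_+\otimes\g$. The connection is \emph{regular} if only
positive degrees occur in $\kappa$. It is \emph{normal} if
$\partial^*\kappa=0$, where
$$\partial^*(Z\dz W\otimes X)=Z\otimes[W,X]-W\otimes[Z,X]-[Z,W]\otimes X.$$
Both conditions are $P$-invariant. The underlying distribution is given by
$\theta^1=\dots=\theta^5=0$. Since $\g$ is the Tanaka prolongation of $\m$
\cite{Yam,ANN}, the general theory gives the following.

\begin{theorem}[Tanaka \cite{Tan}; see {\cite[Theorem 3.1.14]{CS}}]\label{tanaka}
Every distribution with constant symbol $\m$ underlies a regular normal Cartan
geometry $(\cG^{21}\to M,\om)$ of type $(G,P)$. Every local equivalence between
the distributions underlying two such geometries lifts to a unique bundle map
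preserving the Cartan connections.
\end{theorem}

For the distributions we need, this geometry can simply be written down.

\begin{proposition}\label{normal}
Suppose that a coframe $(\om^1,\dots,\om^8)$ on $M$ satisfies
\begin{equation}\label{eds}
\begin{aligned}
\der\om^1&=-\om^4\dz\om^7-\om^5\dz\om^6,&\qquad
\der\om^4&=\om^6\dz\om^8+\ell\,\om^2\dz\om^7,\\
\der\om^2&=-2\om^5\dz\om^7,&\der\om^5&=\om^7\dz\om^8,\\
\der\om^3&=-2\om^4\dz\om^6+u\,\om^2\dz\om^7,&
\der\om^6&=\der\om^7=\der\om^8=0
\end{aligned}
\end{equation}
with some functions $u,\ell$, and put $\bar\om=\sum\om^iX_i$. Then the regular
normal Cartan geometry of $\cD=\ker(\om^1,\dots,\om^5)$ is
$\cG^{21}=M\times P$, with
\begin{equation}\label{conn}
\om=k^{-1}\bar\om k+k^{-1}\der k,\qquad
\kappa=\om^2\dz\om^7\;k^{-1}(uX_3+\ell X_4)k,\qquad k\in P.
\end{equation}
\end{proposition}

\begin{proof}
Since $\bar\om$ maps each tangent space isomorphically onto $\m$, the form
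$\om$ is a Cartan connection with underlying distribution $\cD$. Equations
(\ref{eds}) say that
$\der\bar\om+\bar\om\dz\bar\om=\om^2\dz\om^7\,(uX_3+\ell X_4)$, which gives
$\kappa$. At $k=1$ the curvature function is a constant multiple of
$Y_{11}\dz Y_6\otimes(uX_3+\ell X_4)$. Its two terms have degrees 1 and 2, so
$\om$ is regular. The nonzero entries of $Y_{11},Y_6,X_3,X_4$ lie in rows
$1,5,6$ and columns $2,3,4$. All products of these matrices therefore vanish,
and $\om$ is normal.
\end{proof}

We shall also use Cartan's theorem on coframes \cite[Chapters 8 and 14]{Olver}.
The local differential invariants of a coframe are generated by its structure
functions and their iterated coframe derivatives. Two coframes with the same
\emph{constant} structure functions are locally equivalent, by a map taking any
given point to any given point. The infinitesimal symmetries of such a coframe
form a transitive Lie algebra, of dimension equal to that of the manifold.

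\section{Monge systems $\dot z_{ij}=f_{ij}(\dot x_1,\dot x_2)$}\label{sec3}

\subsection{The exterior differential system}
A Monge system is encoded in the surface
$$\Phi=(\dot x_1,\dot x_2,f_{11},f_{12},f_{22}):\Sigma\to\bbR^5,
\qquad\Sigma\subset\bbR^2.$$
We have $M=\bbR^6\times\Sigma$, with coordinates
$\mathbf w=(t,x_1,x_2,z_{11},z_{12},z_{22})$ on $\bbR^6=\bbR\oplus\bbR^5$.
The distribution $\cD$ consists of the vectors on which $\der\mathbf w$ is a
multiple of $(1,\Phi)$. As in \cite{AN}, we assume that the derivatives
$\Phi_1,\Phi_2,\Phi_{11},\Phi_{12},\Phi_{22}$ form a basis of $\bbR^5$.

\begin{proposition}\label{surf}
If in some coordinates $(p_1,p_2)$ on $\Sigma$
\begin{equation}\label{third}
\Phi_{111}=u\Phi_{22}-2\ell\Phi_2,\qquad\Phi_{112}=\Phi_{122}=\Phi_{222}=0,
\end{equation}
then $\cD=\ker(\om^1,\dots,\om^5)$ for a coframe satisfying (\ref{eds}).
\end{proposition}

\begin{proof}
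Put $\om^7=\der p_1$ and $\om^6=\der p_2$, and define the other forms by
$$\der\mathbf w=-\om^8(1,\Phi)+\om^5\Phi_1+\om^4\Phi_2
-\tfrac12\om^2\Phi_{11}-\om^1\Phi_{12}-\tfrac12\om^3\Phi_{22}.$$
The six components of $\der^2\mathbf w=0$ in this moving basis are the
remaining equations (\ref{eds}).
\end{proof}

\subsection{The main invariant}
Take a torsion-free connection $\nabla$ on $\Sigma$ and a frame $(V_1,V_2)$
with dual coframe $(\alpha^1,\alpha^2)$. Let subscripts on $\Phi$ denote
covariant derivatives. Then
$$\Phi_{ijk}\equiv\sum\tau_{ijk}^{lm}\Phi_{lm}\quad\bmod\ \Phi_1,\Phi_2$$
for a section $\tau$ of $S^3\mathrm T^*\Sigma\otimes S^2\mathrm T\Sigma$. The
\emph{main invariant} is the quintic
$$T(V)=\big\langle\tau(V,V,V),\,\xi_V^2\big\rangle,\qquad
\xi_V=(\alpha^1\dz\alpha^2)(V,\cdot\,).$$
A change of frame multiplies $T$ by a nonzero function. Adding a symmetric
tensor $\Gamma$ to $\nabla$ changes $\tau(V,V,V)$ by the symmetric product
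$-3\,\Gamma(V,V)V$. Since $\xi_V(V)=0$, this leaves $T$ unchanged.

For the coordinate connection,
$T(b_6\partial_{\dot x_1}-\partial_{\dot x_2})$ is the polynomial $T(b_6)$ of
\cite[\S3.5]{AN}. Its roots are the classical principal directions of Segre
\cite{Segre} on the surface $\Phi$.

\subsection{Normal form of Hessian systems}

\begin{proposition}\label{hess}
Suppose that the main invariant of a Hessian Monge system is everywhere
nonzero and has a fivefold root. Then (\ref{third}) holds in suitable
coordinates, with $\ell=0$ and $u=u(p_1)\ne0$.
\end{proposition}

\begin{proof}
\emph{Choice of connection.} Choose the frame so that $T=(\alpha^1)^5$. The
map $\tau\mapsto T$ is a surjection from a space of dimension 12 onto one of
dimension 6. The tensors $\Gamma(V,V)V$ form a 6-dimensional subspace of its
kernel, so they fill the kernel. We may therefore choose $\nabla$ so that
$$\tau=(\alpha^1)^3\otimes V_2^2.$$
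Write $\nabla V_i=\sum_j\varphi_{ij}V_j$, so that
$\der\alpha^j=\sum_i\alpha^i\dz\varphi_{ij}$, and put
\begin{gather*}
\der\varphi_{ij}-\textstyle\sum_k\varphi_{ik}\dz\varphi_{kj}
=\rho_{ij}\,\alpha^1\dz\alpha^2,\\
\varphi_{21}=\pi_1\alpha^1+\pi_2\alpha^2,\qquad
\mu=2\varphi_{22}-3\varphi_{11}=\mu_1\alpha^1+\mu_2\alpha^2.
\end{gather*}
We will show that $\rho_{ij}$, $\pi_i$ and $\mu_2$ all vanish.

\emph{Use of the Hessian property.} For $W\in\bbR^2$ consider the constant
2-form $\sigma=\sum W^i\der x_j\dz\der z_{ij}$ on $\bbR^5$, where
$z_{21}=z_{12}$. It satisfies $\sigma(\Phi_1,\Phi_2)=0$, so the tensor
$C_{ijk}=\sigma(\Phi_i,\Phi_{jk})$ does not depend on $\nabla$. In the
coordinates $\dot x_i$ one finds $C=f^{(4)}(W,\cdot,\cdot,\cdot)$, where
$f^{(4)}$ is the tensor of fourth partial derivatives. Thus $C$ is symmetric.
Let $C_j$, $j=0,\dots,3$, be its component with $j$ indices equal to 2.

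By a \emph{relation} at a point we mean an equation $\sum\lambda_jC_j=0$ that
holds there for all $W$. We claim:
\begin{equation}\label{star}
\text{any two relations with $\lambda_0=0$ are linearly dependent.}
\end{equation}
Indeed, put $B=\lambda_1V_1^2+\lambda_2V_1V_2+\lambda_3V_2^2$. The relation
says that the quadratic form $f^{(4)}(B,\cdot,\cdot)$ has $V_2$ in its kernel.
Such quadratic forms make up a line. The map $B\mapsto f^{(4)}(B,\cdot,\cdot)$
is injective because the second derivatives of $\Phi$ are independent. This
proves (\ref{star}).

Next, $\nabla_lC_{ijk}=\sigma(\Phi_{il},\Phi_{jk})+\sigma(\Phi_i,\Phi_{jkl})$.
The last term equals $C_{i22}$ if $j=k=l=1$, and vanishes otherwise. The
symmetries $\nabla_lC_{122}=\nabla_lC_{212}$ and
$\nabla_1C_{112}=\nabla_1C_{211}$ give
$$\sigma(\Phi_{11},\Phi_{22})=\sigma(\Phi_{12},\Phi_{22})=0,\qquad
\sigma(\Phi_{11},\Phi_{12})=\tfrac12C_3.$$
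Consequently
\begin{equation}\label{dC}
\begin{aligned}
\der C_3&=3\varphi_{22}C_3+3\varphi_{21}C_2,\\
\der C_2&=(\varphi_{11}+2\varphi_{22})C_2+\varphi_{12}C_3+2\varphi_{21}C_1,\\
\der C_1&=(2\varphi_{11}+\varphi_{22})C_1+2\varphi_{12}C_2+\varphi_{21}C_0
+\tfrac12C_3\alpha^1,\\
\der C_0&=3\varphi_{11}C_0+3\varphi_{12}C_1+C_2\alpha^1-\tfrac12C_3\alpha^2.
\end{aligned}
\end{equation}
The exterior derivatives of these equations are four relations, whose
coefficients $(\lambda_0,\dots,\lambda_3)$ are the rows of
$$\begin{pmatrix}
0&0&3\rho_{21}&3\rho_{22}\\
0&2\rho_{21}&\rho_{11}+2\rho_{22}&\rho_{12}+\pi_2\\
\rho_{21}&2\rho_{11}+\rho_{22}&2\rho_{12}-\frac12\pi_2&-\frac12\mu_2\\
3\rho_{11}&3\rho_{12}-2\pi_2&-\mu_2-\frac52\pi_1&-\frac12\mu_1
\end{pmatrix}.$$

\emph{Consequences of (\ref{star}).} The first two rows give $\rho_{21}=0$.
By the first three rows, at least two of $\rho_{22}$, $\rho_{11}+2\rho_{22}$,
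$2\rho_{11}+\rho_{22}$ then vanish, so $\rho_{11}=\rho_{22}=0$. In the same
way the last three rows give $\rho_{12}=\pi_2=0$.

Suppose that $\pi_1\ne0$ on an open set. If $\mu_2\neq0$ at some point of this
set, the third row gives the relation $C_3=0$ near that point. Otherwise the
fourth row gives a relation $C_2=\lambda C_3$ with smooth $\lambda$.
Differentiate along $V_1$ using (\ref{dC}). We obtain $\pi_1C_2=0$ in the
first case, and a relation with $\lambda_0=0$, $\lambda_1=2\pi_1$ in the
second. Both contradict (\ref{star}). Hence $\pi_1=0$, and the last two rows
now give $\mu_2=0$.

\emph{Conclusion.} The connection is flat, the direction of $V_2$ is parallel,
and $\nabla\tau=\mu\otimes\tau$ with $\mu(V_2)=0$. So there are affine
coordinates $(p_1,p_2)$ in which
$\tau=u(p_1)\,\der p_1^3\otimes\partial_{p_2}^2$. In the coordinate frame write
$\Phi_{111}-u\Phi_{22}$, $\Phi_{112}$, $\Phi_{122}$, $\Phi_{222}$ as
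$a_j\Phi_1+b_j\Phi_2$, with $j=0,1,2,3$ respectively. Equality of mixed
derivatives, modulo $\Phi_1,\Phi_2$, reads
$$a_j\Phi_{12}+b_j\Phi_{22}=a_{j+1}\Phi_{11}+b_{j+1}\Phi_{12},\qquad j=0,1,2.$$
Thus $a_{j+1}=b_j=0$ and $a_j=b_{j+1}$ for $j=0,1,2$, so all eight
coefficients vanish.
\end{proof}

\begin{example}\label{counter}
The Hessian assumption cannot be dropped. The system
$$\dot z_{11}=\dot x_1^2,\qquad
\dot z_{12}=\dot x_1\dot x_2+\tfrac18\dot x_1^4,\qquad
\dot z_{22}=\big(\dot x_2+\tfrac16\dot x_1^3\big)^2$$
corresponds to
$\Phi=(p_1,\,p_2-\frac16p_1^3,\,p_1^2,\,p_1p_2-\frac1{24}p_1^4,\,p_2^2)$.
This surface satisfies (\ref{third}) with $u=p_2$ and $\ell=\frac12$. Hence
$T=p_2\,\der p_1^5$ has a fivefold root wherever $p_2\ne0$. By (\ref{conn}),
the nonzero values of $\kappa$ are matrices of rank two, whereas for $\ell=0$
they have rank one. By Theorem \ref{tanaka}, this system admits no coframe
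satisfying (\ref{eds}) with $\ell=0$.
\end{example}

\section{Systems whose main invariant has a fivefold root}

From now on $\cD$ is any distribution given by a coframe satisfying
(\ref{eds}) with
\begin{equation}\label{ass}
\ell=0,\qquad u\ne0.
\end{equation}
This is the class treated in \cite[\S4]{AN}. By Propositions \ref{surf} and
\ref{hess}, it contains every Hessian Monge system whose main invariant is
nonzero and has a fivefold root.

\subsection{Integration of the EDS}
Apply the Poincar\'e lemma in turn to the equations for $\om^7$, $\om^8$,
$\om^5$ and $\om^2$. It provides independent functions $x,y,y',y''$ with
$$\om^7=\der x,\quad\om^8=\tfrac12\der y'',\quad
\om^5=\tfrac12(\der y'-y''\der x),\quad\om^2=\der y-y'\der x.$$
From $\der^2\om^3=0$ we get $\der u\dz\om^2\dz\om^7=0$, so $u=u(x,y)$.

Conversely, every function $u(x,y)$ occurs. The right hand sides of the
equations for $\om^6,\om^4,\om^1,\om^3$ are successively closed, and we obtain
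these forms by adding the differentials of four new coordinates to primitives.

Put $D=\partial_x+y'\partial_y+y''\partial_{y'}$. Every function
$F(x,y,y',y'')$ satisfies
\begin{equation}\label{dF}
\der F=F_y\,\om^2+2F_{y'}\,\om^5+2F_{y''}\,\om^8+DF\,\om^7.
\end{equation}
Repeated use of (\ref{dF}) gives all the coframe derivatives of $u$. In
particular, the basic invariants of \cite{AN} are
\begin{gather*}
I_1=5(Du)^2-4uD^2u,\qquad I_2=u_y,\\
I_3=3u_yDu-2uDu_y,\qquad R=4u_y^2-3uu_{yy}.
\end{gather*}

\subsection{Reduction to eleven dimensions and the principal connection}

\begin{theorem}\label{main}
Let $\cD$ be given by (\ref{eds}) and (\ref{ass}), and let $(\cG^{21},\om)$ be
its regular normal Cartan geometry.

\emph{(i)} The points at which $\kappa=\theta^2\dz\theta^7\,X_3$ form a
14-dimensional subbundle $\cG^{14}$. The zeros of the 1-form
$$\beta=(3\Om_1-2\Om_4-\Om_5)\big|_{\mathrm T\cG^{14}}$$
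form an 11-dimensional principal subbundle $H\to\cG^{11}\to M$. The group $H$
has parameters $a,b\in\bbR^*$ and $c\in\bbR$, and acts faithfully by
\begin{equation}\label{H}
\begin{aligned}
\theta^1&\mapsto a^5b(\theta^1+c\theta^2),&\qquad\theta^2&\mapsto a^4b\,\theta^2,\\
\theta^3&\mapsto a^6b(\theta^3+2c\theta^1+c^2\theta^2),&
\theta^4&\mapsto a^3b(\theta^4+c\theta^5),\\
\theta^5&\mapsto a^2b\,\theta^5,&\theta^6&\mapsto a^3(\theta^6+c\theta^7),\\
\theta^7&\mapsto a^2\theta^7,&\theta^8&\mapsto b\,\theta^8.
\end{aligned}
\end{equation}

\emph{(ii)} On $\cG^{11}$ we have
\begin{equation}\label{rel}
\begin{gathered}
\Om_3=\Om_7=\Om_8=\Om_{10}=\Om_{12}=\Om_{13}=0,\qquad\Om_5=3\Om_1-2\Om_4,\\
\Om_6=-J_3\theta^2+J_2\theta^5-J_1\theta^7,\qquad\Om_9=2J_2\theta^7,\\
\Om_{11}=-J_4\theta^2-\tfrac43J_3\theta^7,
\end{gathered}
\end{equation}
where, in a suitable trivialization $\cG^{11}=M\times H$,
$$J_1=\frac{I_1}{16u^4a^4},\quad J_2=-\frac{I_2}{6u^2a^4b},\quad
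J_3=-\frac{I_3}{8u^4a^6b},\quad J_4=\frac{R}{9u^4a^8b^2}.$$

\emph{(iii)} The $\g_0$-part of $\om$ is a principal connection $\gamma$, with
torsion, on $\cG^{11}$. The local equivalences between two such distributions
are exactly the maps induced by local diffeomorphisms of the bundles
$\cG^{11}$ that preserve $\theta=(\theta^i)$ and $\gamma$. The curvature of
$\gamma$ and its derivatives generate all local differential invariants of
$\cD$.
\end{theorem}

The formulation in \cite{AN} differs from this one by a constant element of
$P$.

\begin{corollary}\label{gauge}
Translate $\cG^{14}$ and $\cG^{11}$ on the right by $\exp Y_8$. The translates
are defined by the conditions
$$\kappa=\theta^2\dz(\theta^5+\theta^7)\,X_3\qquad\text{and then}\qquad
\Om_5=3\Om_1-2\Om_4-\theta^8.$$
On the translate of $\cG^{11}$ statement \emph{(iii)} holds, and
\begin{gather*}
\Om_3=\Om_7=\Om_{10}=\Om_{12}=\Om_{13}=0,\qquad\Om_8=6\Om_1-4\Om_4-\theta^8,\\
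\Om_6=-t^4_{12}\theta^2-t^4_{15}\theta^5-t^4_{17}\theta^7,\qquad
\Om_{11}=r_{212}\theta^2-\tfrac43t^4_{12}(\theta^5+\theta^7),\\
\Om_9=-t^4_{12}\theta^2+(2t^4_{17}-3t^4_{15})\theta^5+(t^4_{17}-2t^4_{15})\theta^7,
\end{gather*}
where $(t^4_{12},t^4_{15},t^4_{17},r_{212})=(J_3,\,J_1-J_2,\,J_1,\,-J_4)$. The
structure group acts as in (\ref{H}), except that
$$\theta^6\mapsto a^3(\theta^6+c\theta^7)+a^3(1-b)(\theta^4+c\theta^5),\qquad
\theta^7\mapsto a^2\theta^7+a^2(1-b)\theta^5.$$
\end{corollary}

\begin{proof}[Proof of the Theorem]
We work with the explicit model (\ref{conn}).

\emph{Step 1. The values of the curvature.} The matrix $X_3$ has rank one and
image $\bbR\bfe_5$. So $\kappa$ can take values in $\bbR X_3$ only if $k$
preserves the line $\bbR\bfe_5$. Such a $k$ also preserves
$\bbR\bfe_1=\Span(\bfe_1,\bfe_2)\cap\bfe_5^\perp$, and hence a complete
isotropic flag. It is therefore the product of a unipotent matrix preserving
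this flag and a diagonal matrix
$$\bft=\diag(t_1,t_2,t_3,\delta/t_1,\delta/t_2,\delta/t_3),\qquad\delta=\pm1.$$
The logarithm of the unipotent factor annihilates $\bfe_5$, so by
(\ref{omega}) it lies in $\Span(Y_2,Y_6,Y_8,Y_9,Y_{11})$. In this nilpotent
algebra $Y_2$ is central, and $Y_6,Y_9,Y_{11}$ span an ideal. Hence there is a
unique factorization
$$k=n\,\exp(\lambda Y_8)\exp(cY_2)\,\bft,\qquad n=\exp(qY_6+sY_9+rY_{11}).$$

Restrict $\om$ to the set of such $k$. Since $\bar\om\bfe_5=0$, the fifth
column of $\om$ gives
$$\Om_3=\Om_7=\Om_{10}=\Om_{12}=\Om_{13}=0,\qquad\Om_4=\der t_2/t_2.$$
All our matrices now act on $\bfe_5^\perp/\bbR\bfe_5$, and $Y_2$ acts there as
zero. In the basis $(\bfe_1,\bfe_3,\bfe_6,\bfe_4)$ the matrices of $\om$ and
$n$ are
\begin{equation}\label{block}
\begin{pmatrix}\Om_1&\Om_6&\Om_9&\Om_{11}\\
\theta^7&\Om_5&\Om_8&\Om_9\\
\theta^5&\theta^8&-\Om_5&-\Om_6\\
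\theta^2&\theta^5&-\theta^7&-\Om_1\end{pmatrix},\qquad
\begin{pmatrix}1&q&s&r\\0&1&0&s\\0&0&1&-q\\0&0&0&1\end{pmatrix}.
\end{equation}
The matrix of $\bar\om$ is the first one with $\theta^i=\om^i$ and $\Om_A=0$.
That of $n^{-1}$ is the second one with $q,s,r$ negated. Marking the entries of
$n^{-1}\bar\om n+n^{-1}\der n$ by hats, we find
\begin{equation}\label{hat}
\begin{gathered}
\hat\theta^2=\om^2,\qquad\hat\theta^5=\om^5+q\om^2,\qquad
\hat\theta^7=\om^7-s\om^2,\\
\hat\Om_1=-q\om^7-s\om^5-r\om^2,\qquad\hat\Om_5=q\om^7-s\om^5-qs\,\om^2.
\end{gathered}
\end{equation}

\emph{Step 2. The bundle $\cG^{14}$.} Including the other factors of $k$ we
get
$$\theta^2=\delta t_1^2\om^2,\qquad
\theta^7=\frac{t_1}{t_3}(\hat\theta^7-\lambda\hat\theta^5),\qquad
\kappa=\delta t_2^2u\,\om^2\dz\om^7\,X_3.$$
So $\kappa=\theta^2\dz\theta^7\,X_3$ holds exactly when
\begin{equation}\label{n1}
\lambda=0,\qquad t_1^3=u\,t_2^2t_3.
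\end{equation}
This leaves six fiber parameters.

\emph{Step 3. The bundle $\cG^{11}$.} On $\cG^{14}$ we have
$\Om_1=\hat\Om_1+\der t_1/t_1$ and $\Om_5=\hat\Om_5+\der t_3/t_3$. By
(\ref{hat}) and (\ref{n1}),
$$\beta=\frac{\der u}u-4q\,\om^7-2s\,\om^5-(3r-qs)\,\om^2.$$
Since $\der u=u_y\om^2+Du\,\om^7$, this form vanishes exactly when
\begin{equation}\label{n2}
s=0,\qquad q=\frac{Du}{4u},\qquad r=\frac{u_y}{3u}.
\end{equation}
So $n$ is determined by the point of $M$, and each fiber of $\cG^{11}$ is a
left coset of the group
$$H=\{\exp(cY_2)\,\bft\ :\ t_1^3=t_2^2t_3\}\subset L.$$
Parametrize $H$ by $t_1/t_3=a^2$, $t_2/t_3=a^3$, $\delta t_3^2=b$. Conjugating
(\ref{omega}) then gives (\ref{H}). This proves (i).

\emph{Step 4. The remaining entries.} For $s=0$ the same product of the
matrices (\ref{block}) gives $\hat\theta^8=\om^8+2q\om^5+q^2\om^2$ and
\begin{gather*}
\hat\Om_8=0,\qquad\hat\Om_9=r\om^7,\\
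\hat\Om_6=\der q-q^2\om^7-r\hat\theta^5,\qquad
\hat\Om_{11}=\der r-2qr\,\om^7-r^2\om^2.
\end{gather*}
By (\ref{dF}) and (\ref{n2}),
$$\der q=\tfrac34Dr\,\om^2+\tfrac32r\,\om^5+Dq\,\om^7,\qquad
\der r=r_y\om^2+Dr\,\om^7.$$
Hence the hatted forms satisfy the last three equations (\ref{rel}), with the
coefficients
\begin{equation}\label{Jhat}
\begin{aligned}
\hat J_1&=q^2-Dq=\frac{I_1}{16u^2},&\qquad\hat J_2&=\frac r2=\frac{I_2}{6u},\\
\hat J_3&=\tfrac34(2qr-Dr)=\frac{I_3}{8u^2},&\hat J_4&=r^2-r_y=\frac R{9u^2}.
\end{aligned}
\end{equation}
The factor $\bft$ only rescales the off-diagonal entries of (\ref{block}).
This gives (\ref{rel}) with
\begin{equation}\label{J}
J_1=\frac{t_3^2}{t_1^2}\hat J_1,\qquad J_2=\frac\delta{t_1^2}\hat J_2,\qquad
J_3=\frac{\delta t_3}{t_1^3}\hat J_3,\qquad J_4=\frac1{t_1^4}\hat J_4.
\end{equation}
Solving (\ref{n1}) by $t_1/t_3=ua^2$, $t_2/t_3=ua^3$, $\delta t_3^2=-b/u$, we
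obtain (ii).

\emph{Step 5. The connection.} The group $H$ preserves the gradation, so the
$\m$-part and the $\g_0$-part of $\om$ are $H$-equivariant. The Lie algebra of
$H$ is the subspace $\Om_3=0$, $\Om_5=3\Om_1-2\Om_4$ of $\g_0$. By
(\ref{rel}), the $\g_0$-part takes values in it, and so is a principal
connection. Its matrix $\gamma$ on $\m$ has the diagonal
\begin{multline*}
-(\Om_1+\Om_4,\ 2\Om_1,\ 2\Om_4,\ 3\Om_1-\Om_4,\ 4\Om_1-2\Om_4,\\
3\Om_4-3\Om_1,\ 2\Om_4-2\Om_1,\ 6\Om_1-4\Om_4),
\end{multline*}
and its other nonzero entries are
$\gamma^1{}_2=\frac12\gamma^3{}_1=\gamma^4{}_5=\gamma^6{}_7=-\Om_2$.

Now read off the entries of $\der\om+\om\dz\om=\theta^2\dz\theta^7X_3$. The
torsion $\cT^i=\der\theta^i+\sum_j\gamma^i{}_j\dz\theta^j$ is
$$\begin{aligned}
\cT^1&=-\theta^4\dz\theta^7-\theta^5\dz\theta^6,&\qquad
\cT^2&=-2\theta^5\dz\theta^7,\\
\cT^3&=\theta^2\dz\theta^7-2\theta^4\dz\theta^6,&
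\cT^4&=\theta^6\dz\theta^8+\Om_6\dz\theta^1,\\
\cT^5&=\theta^7\dz\theta^8+\Om_6\dz\theta^2,&\cT^6&=-\Om_9\dz\theta^1,\\
\cT^7&=-\Om_9\dz\theta^2,&\cT^8&=2\Om_6\dz\theta^5.
\end{aligned}$$
The components of the curvature are $\der\Om_4=0$ and
$$\begin{aligned}
\der\Om_1&=\theta^2\dz\Om_{11}+\theta^5\dz\Om_9+\theta^7\dz\Om_6,\\
\der\Om_2+(\Om_1-\Om_4)\dz\Om_2&=\theta^1\dz\Om_{11}+\theta^4\dz\Om_9
+\theta^6\dz\Om_6.
\end{aligned}$$
Thus, by (\ref{rel}), the structure functions of the coframe
$(\theta^i,\Om_1,\Om_2,\Om_4)$ on $\cG^{11}$ are fixed affine functions of
$J_1,\dots,J_4$. The last equation shows that each $J_i$ is, up to sign, a
component of the curvature of $\gamma$.

By Theorem \ref{tanaka}, an equivalence of distributions lifts to $\cG^{21}$
and preserves $\om$. The subbundle $\cG^{11}$ is defined through $\om$ alone,
so the lift preserves $\cG^{11}$, $\theta$ and $\gamma$. Conversely, a local
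diffeomorphism preserving $\theta$ preserves the vertical distribution
$\ker\theta$. It therefore descends to the bases, where it preserves $\cD$.
Cartan's theorem on coframes completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of the Corollary]
Right translation by $\exp Y_8$ subtracts the sixth row of (\ref{omega}) from
the third, and then adds the third column to the sixth. The forms
$\theta^6,\theta^7,\Om_5,\Om_8,\Om_9,\Om_{10}$ are replaced by
$$\theta^6-\theta^4,\quad\theta^7-\theta^5,\quad\Om_5-\theta^8,\quad
\Om_8+2\Om_5-\theta^8,\quad\Om_9+\Om_6,\quad\Om_{10}+\Om_7.$$
The other forms and $X_3$ are unchanged. Substitution into Theorem \ref{main}
gives all the claims. The matrix $\gamma$ acquires the two additional entries
$\gamma^6{}_4=\gamma^7{}_5=6\Om_1-4\Om_4$.
\end{proof}

In both versions the change from $(\om^i)$ to $(\theta^i)$ is block
triangular, since $P$ preserves the filtration of $\g$. By the structure
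equations it preserves the first three equations (\ref{eds}) modulo
$\om^1,\om^2,\om^3$, and the next two modulo $\om^1,\dots,\om^5$. These are
the conditions defining the reduced group $G_0$ of \cite[\S3.3]{AN}, so the
change of coframe belongs to that group.

\subsection{Symmetry algebras of dimension eleven, ten and nine}
We call $\cD$ \emph{homogeneous} if its germs at any two points are
equivalent. Put
$$g=|u|^{-1/2},\qquad K=2gD^2g-(Dg)^2.$$
Then $q=-Dg/(2g)$ and $r=-2g_y/(3g)$, and we have
\begin{equation}\label{gK}
\hat J_1=\frac K{4g^2},\qquad\hat J_2=-\frac{g_y}{3g},\qquad
K_{y''}=2gg_y,\qquad DK=2gD^3g.
\end{equation}
Where $K\ne0$ let
$$\epsilon=\sign K=\sign I_1,\qquad S=\sign(u)\,g\,D\big(|K|^{-1/2}\big).$$
For $I_2\equiv0$ the function $S$ is the invariant $S_4$ of \cite{AN}.

\begin{theorem}\label{homog}
A distribution given by (\ref{eds}) and (\ref{ass}) is homogeneous exactly in
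the following cases.
\begin{itemize}
\item[a)] $I_1\equiv0$. There is one such structure, and its symmetry algebra
has dimension 11.
\item[b)] $I_1\ne0$, $I_2\equiv0$, and $S$ is constant. These structures are
classified by the pairs $(\epsilon,S)\in\{\pm1\}\times\bbR$, and every pair
occurs. The symmetry algebra has dimension 10.
\item[c)] $I_1\ne0$ and $g=my+\phi(x)$, with a constant $m\ne0$ and
$\phi'''=0$. There are two such structures, distinguished by $\epsilon$. The
symmetry algebra has dimension 9.
\end{itemize}
In each case the symmetry algebra is transitive.
\end{theorem}

\begin{proof}
\emph{Two identities.} On $\cG^{11}$ we have $\der u/u=4q\om^7+3r\om^2$ and
$r\om^2=2J_2\theta^2$. Take the logarithmic derivatives of $J_1$ and $J_2$ in
(\ref{J}), and use (\ref{hat}) and (\ref{gK}). Where $K\ne0$, respectively
$g_y\ne0$, this gives
\begin{equation}\label{log}
\begin{aligned}
\der K/K&=\der J_1/J_1+2(\Om_1-\Om_5)-2J_2\theta^2,\\
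\der g_y/g_y&=\der J_2/J_2+2\Om_1+J_2\theta^2.
\end{aligned}
\end{equation}
So the two forms on the left are preserved by equivalences. The forms
$\om^2,\om^5,\om^8$ are combinations of $\theta^2,\theta^5,\theta^8$. Hence,
by (\ref{dF}), the coefficient of $\theta^7$ in $\der F$ is
$$\frac{t_3}{t_1}DF=2|J_1|^{1/2}\sign(u)\,g\,|K|^{-1/2}DF.$$
It follows that $S$ and $S'=\sign(u)\,g\,|K|^{-1/2}Dg_y/g_y$ are invariant
functions on $M$, wherever they are defined.

\emph{Necessity.} Let $\cD$ be homogeneous. Each of $K$ and $g_y$ vanishes
either everywhere or nowhere, and $S,S'$ are constant when defined. If
$g_y\equiv0$ we are in case a) or b).

Otherwise $K_{y''}\ne0$, so $K$ vanishes nowhere. The product $|K|^{1/2}S'$
does not depend on $y''$, which forces $S'=0$. Thus
$Dg_y=g_{xy}+y'g_{yy}=0$, that is, $g=my+\phi(x)$. Now $DK=2g\phi'''$, so
$|K|^{3/2}S$ does not depend on $y''$ either. Hence $S=0$ and $\phi'''=0$,
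which is case c).

\emph{Sufficiency and uniqueness.} In each case we find an invariantly defined
subbundle $Q\subset\cG^{11}$ whose coframe has constant structure functions.

In case a), equation $K_{y''}=0$ gives $g_y=0$. All the $J_i$ vanish, and we
take $Q=\cG^{11}$.

In case b) we have $J_2=J_3=J_4=0$. We take the 10-dimensional subbundle
$Q=\{J_1=\epsilon\}$. On it the first identity (\ref{log}) reads
$\Om_1-\Om_5=-2S\theta^7$, that is, $\Om_4=\Om_1-S\theta^7$.

In case c), formulas (\ref{Jhat}) and (\ref{J}) give $J_3=0$ and
$J_4=-2J_2^2$. By (\ref{dF}),
$$\der K=2mD^2g\,\om^2-4mDg\,\om^5+4mg\,\om^8
=4mg\,\hat\theta^8+\frac mgK\om^2,$$
so $\der K/K=-3(J_2/J_1)\theta^8-3J_2\theta^2$. We take the 9-dimensional
subbundle $Q=\{J_1=\epsilon,\ J_2=1\}$. On it (\ref{log}) gives
$\Om_1=-\frac12\theta^2$ and $\Om_5=\frac32\epsilon\,\theta^8$.

In all three cases the remaining forms are a coframe on $Q$. By Step 5 its
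structure functions are constants that depend only on the invariants listed in
the theorem. Cartan's theorem now gives homogeneity, and the equivalence of
structures with equal invariants.

Infinitesimal symmetries of $\cD$ lift to symmetries of the coframe on $Q$,
and symmetries of this coframe project to symmetries of $\cD$. The projection
is injective. Indeed, a vertical field $Z$ satisfies
$\mathcal L_Z\theta=-\gamma(Z)\theta$, and $H$ acts faithfully. So the
symmetry algebra of $\cD$ is transitive and has dimension $\dim Q$.

\emph{Existence.} Take $u=g^{-2}$. The function $g=1$ gives a). The function
$g=y$, for $y>0$, gives c), and $K=2yy''-y'^2$ takes both signs. The following
functions give all the pairs in b).
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
g&\epsilon&S&\text{range of }S\\\hline
x^\nu,\ \ 0<\nu<2,\ x>0&-1&(1-\nu)/\sqrt{\nu(2-\nu)}&\bbR\\
x^\nu,\ \ \nu\notin[0,2],\ x>0&+1&(1-\nu)/\sqrt{\nu(\nu-2)}&|S|>1\\
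e^{\pm x}&+1&\mp1&|S|=1\\
(1+x^2)e^{\nu\arctan x}&+1&-\nu/\sqrt{4+\nu^2}&|S|<1
\end{array}$$
Here $K$ equals $\nu(\nu-2)x^{2\nu-2}$ in the first two rows, $e^{\pm2x}$ in
the third, and $(4+\nu^2)e^{2\nu\arctan x}$ in the last.
\end{proof}

By Proposition \ref{surf}, the models a) and b) are realized by the ODEs
$$\dot z_{11}=\dot x_1^2,\qquad\dot z_{12}=\dot x_1\dot x_2,\qquad
\dot z_{22}=\dot x_2^2+h(\dot x_1),\qquad h'''=2g^{-2}.$$
These become Hessian after a linear change of the $z_{ij}$. The last two rows
of the table supply the equations with $\epsilon=1$ and $|S_4|\le1$ asked for
in \cite{AN}. The two models c) have $I_2\ne0$, so by Proposition \ref{hess}
they do not come from Hessian systems.

\end{document}
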